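\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Decremental Strongly-Connected Components and Single-Source Reachability in $O(m\log(n^2/m)+n^{1+\epsilon})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Strongly-Connected Components (SCCs) of a directed graph with $n$ vertices and $m$ edges whose edges are deleted one at a time. Bernstein, Probst and Wulff-Nilsen [STOC 19] maintain them in expected total time $O(m\log^4 n)$.

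For every constant $\epsilon>0$, we give a Las Vegas algorithm with constant query time and expected total update time $O(m\log(n^2/m)+n^{1+\epsilon})$.\footnote{Throughout, $\log x$ stands for $\max\{1,\log_2 x\}$.} For $m\ge n^{1+\epsilon}$ this is $O(m\log n)$, the cost of Tarjan's offline algorithm [IPL 83], which knows all deletions in advance. The bound is always $O(n^2)$, so it is linear, and hence optimal, for $m=\Theta(n^2)$. The same bounds hold for decremental Single-Source Reachability (SSR). We do not improve the known bound for sparse graphs.
\end{abstract}

\section{Introduction}

Two vertices of a directed graph $G=(V,E)$ are in the same Strongly-Connected Component (SCC) if each can reach the other. The Single-Source Reachability (SSR) problem asks which vertices can be reached from a fixed source. With $n=|V|$ and $m=|E|$, both problems take $O(m+n)$ time in a static graph~\cite{Tar72}. We consider the \emph{decremental} setting, where edges are deleted online and we measure the total time over all deletions.

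Even and Shiloach~\cite{ES81} solved decremental SSR in $O(mn)$ time. The same bound for SCCs is due to Roditty and Zwick~\cite{RZ08} and, without randomization, to \L\k{a}cki~\cite{Lac13}. Henzinger, Krinninger and Nanongkai~\cite{HKN15} reached $mn^{0.9+o(1)}$, and Chechik et al.~\cite{CHILP16} reached $\tilde O(m\sqrt n)$. Bernstein, Probst and Wulff-Nilsen~\cite{BPW19} then obtained expected time $O(m\log^4 n)$. Later work concentrated on deterministic algorithms, which now take $m^{1+o(1)}$ time~\cite{BPS20,BCK24}. To our knowledge, no bound better than $O(m\log^4 n)$ has been published for general graphs of any density.

Two easier problems indicate what to hope for. If the order of the deletions is known beforehand, an algorithm of Tarjan~\cite{Tar83} finds the SCCs of all intermediate graphs in $O(m\log n)$ time. In undirected graphs, Thorup~\cite{Tho99} maintains decremental connectivity in expected time $O(m\log(n^2/m)+n\polylog n)$, and Aamand et al.~\cite{AKL23} reduce this to $O(m+n\polylog n)$. Our result is a directed counterpart of Thorup's bound, with a larger additive term.

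\begin{theorem}\label{thm:main}
Fix $\epsilon>0$. For a simple directed graph $G$ with $n$ vertices and $m$ edges, there is a data structure with the operations
\begin{itemize}
\item $\textsc{Delete}(u,v)$, which removes the edge $(u,v)$, and
\item $\textsc{Query}(u,v)$, which tells whether $u$ and $v$ are strongly-connected,
\end{itemize}
whose expected time for initialization and all deletions is
\[
O\big(m\log(n^2/m)+n^{1+\epsilon}\big).
\]
Queries take constant worst-case time and are always answered correctly. The same holds for reachability queries from a fixed source. The adversary may see the answers to all queries, but not the random bits.
\end{theorem}

The adversary is the same as in~\cite{BPW19}. Compared with that paper, we save a factor $\Omega(\log^3 n)$ whenever $m\ge n^{1+\Omega(1)}$, and all four logarithmic factors when $m=\Theta(n^2)$.

The theorem has three limitations. It gives nothing new for $m=n^{1+o(1)}$. The data structure does not report paths. The hidden constant depends on $\epsilon$ and is large.

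Our algorithm does not use the separator hierarchy of~\cite{BPW19}. It starts from the method of van den Brand et al.~\cite{BCK24}, who certify strong connectivity by moving vertex potentials along approximate min-ratio cuts. We use their data structure and the expander decomposition of Hua et al.~\cite{HKPW23} as black boxes. Both have $n^{o(1)}$ overhead, so we must keep almost all edges out of them.

Several other ideas have precedents. Sampling and expander decompositions are used to avoid touching all edges in interior point methods for dense graphs~\cite{BLN20}, and Li~\cite{Li26} combines balancing weights with directed sparsification to find augmenting paths. Section~\ref{sec:tracker} borrows prefix routing from Plaxton, Rajaraman and Richa~\cite{PRR97} and random centers from~\cite{RZ08}. The step from $\log n$ to $\log(n^2/m)$ is a Four Russians compression~\cite{ADKF70}, in the spirit of Feder and Motwani~\cite{FM95}.

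\section{Preliminaries}\label{sec:prelim}

We work on a word RAM with $\Theta(\log n)$-bit words. We assume that $n$ exceeds a sufficiently large constant, which may depend on $\epsilon$ and on the constant $r$ below.

\paragraph{Min-ratio cuts.} For a vector $g$ on the vertices of an undirected graph with capacities $\kappa$, let $g(X)=\sum_{v\in X}g(v)$. Let $\kappa(\partial X)$ be the total capacity of the edges with exactly one end in $X$.

\begin{lemma}[{\cite[Section 5]{BCK24}; restated in \cite{LW26}}]\label{lma:box}
Let $W$ be a connected undirected multi-graph of size $n^{O(1)}$ with capacities in $[n^{-O(1)},n^{O(1)}]$. Let $g$ be a polynomially bounded vector on its vertices with sum zero, and let $\xi\in(0,1)$. For some $1\le\alpha=n^{o(1)}$, there is a deterministic data structure that stores a vertex vector $y$, initially zero, and has the following properties.
\begin{enumerate}
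\item One can insert and delete edges, move an amount between two entries of $g$, and read an entry of $y$.
\item Whenever $g\neq0$, it provides numbers $\gamma<0$ and $U>0$ such that an implicitly stored vertex set $X$ satisfies
\[
g(X)=\gamma,\qquad \kappa(\partial X)\le U,\qquad
\frac{\gamma}{U}\le\frac1\alpha\min_{\emptyset\ne X'\subsetneq V(W)}\frac{g(X')}{\kappa(\partial X')}.
\]
\item For $0<\eta\le 1/U$, the operation $\textsc{Toggle}(\eta)$ adds $\eta$ to $y$ on $X$. It then \emph{reports} a set of edges. This set contains every edge $e=\{u,v\}$ for which $\kappa_e(y(u)-y(v))$ has changed by at least $\xi$ since $e$ was inserted or last reported.
\end{enumerate}
A total of $T$ toggles report at most $Tn^{o(1)}/\xi$ edges. The amortized time is $n^{o(1)}$ per initial edge, operation and reported edge.
\end{lemma}

All numbers that we pass to this data structure are polynomially bounded, and our estimates tolerate inverse-polynomial rounding errors. We therefore describe the algorithm with exact arithmetic.

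\paragraph{Expanders.} An undirected multi-graph, possibly with self-loops, is a \emph{$\phi$-expander} if every cut has at least $\phi$ times as many edges as the smaller of the degree sums of its two sides. We use the main theorem of~\cite{HKPW23}, in the deterministic form stated after it.

\begin{lemma}[\cite{HKPW23}]\label{lma:expander}
Let $Q$ be an undirected multi-graph with $q$ edges that undergoes edge deletions, and let $\phi\in(0,1)$. In total time $q^{1+o(1)}/\phi^2$, one can deterministically maintain a partition of its vertices into clusters that induce $\phi$-expanders. Clusters only split, and at most $\phi q^{1+o(1)}$ edges ever join two different clusters.
\end{lemma}

We also use the deterministic fully-dynamic connectivity structure of Holm, de Lichtenberg and Thorup~\cite{HLT01}, which has polylogarithmic amortized update time. When a deletion splits a component, it lets us list the smaller part in time near-linear in its number of vertices.

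\paragraph{Packed graphs.} To obtain the factor $\log(n^2/m)$, we let one edge stand in for several. The next definition describes what this requires. On a first reading, one may take every family to be a single edge of length $1$.

\begin{definition}\label{def:packed}
Fix an integer $r\ge1$, let $\lambda=\lceil n^{1/r}\rceil$, and let $\lambda^{60}n\le m\le n^2$. An \emph{$(n,m,r)$-packed graph} is a loopless directed multi-graph on $n$ vertices with integer edge lengths $1\le w_e\le\log n$. Its edges are partitioned into at most $m$ \emph{families}, and each non-empty family has one edge as its \emph{leader}. The following hold at all times.
\begin{enumerate}
\item[(P1)] A family has at most $\lambda$ edges. Every vertex is incident to edges of at most $\lambda m/n$ families.
\item[(P2)] For every edge $e=(u,v)$, some path from $u$ to $v$ of total length $w_e$ consists of leaders and begins with the leader of the family of $e$.
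\item[(P3)] An \emph{update} deletes the leader of a family, possibly with other edges of that family, and names a new leader if any edge remains. Each family receives at most $\log n$ updates.
\end{enumerate}
Only the leaders are given as input. The current edges of a family can be listed on request in time $\lambda\polylog n$.
\end{definition}

Most of the paper proves the following statement. Theorem~\ref{thm:main} is derived from it in section~\ref{sec:together}.

\begin{theorem}\label{thm:packed}
For fixed $r$ and any fixed update sequence, the SCCs of an $(n,m,r)$-packed graph can be maintained in expected total time $O(m\log n)$. After each update, every vertex stores the name of its SCC.
\end{theorem}

Since $r$ is fixed, every factor $n^{o(1)}$ is smaller than $\lambda$. We use this without further mention.

\section{Overview}

For this section, assume that every family is a single edge.

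\paragraph{Potentials.} We keep a potential $y(v)$ for each vertex and give the edge $(u,v)$ the \emph{slack} $2c+y(u)-y(v)$, where $c$ is a constant. All slacks stay positive. The potentials cancel around a cycle, so an edge of very large slack is on no cycle. Conversely, if no edge enters a set $X$, raising $y$ on $X$ increases the slack of the edges that leave $X$ and decreases no slack. As in~\cite{BCK24}, lemma~\ref{lma:box} keeps finding useful moves until every edge of small slack lies on a cycle.

\paragraph{Hiding most edges.} Only a few edges, called \emph{explicit}, are given to lemma~\ref{lma:box}. At first these are a random sample. A sample of a directed graph can miss essential edges, such as the only edge entering some set $X$. The potential of $X$ then rises and the slack of the missed edge falls. We must make that edge explicit before its slack reaches zero. So we have to show that few edges need this, and we have to find them quickly.

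\paragraph{A ratchet.} Our barrier function remembers the largest slack that each explicit edge has had, and it penalizes any loss steeply. As a result, the slack of an explicit edge is non-decreasing up to a factor $1+o(1)$. It passes through each of $O(\log n)$ scales essentially once. We want the same behavior from the hidden edges.

\paragraph{Short histories.} The potentials depend on the sample, so we cannot simply call the sample representative. For each scale $2^j$, we decompose the sampled edges of slack $O(2^j)$ into expanders. Within each expander, we round the potentials to multiples of $2^j$ relative to a moving center. Expansion forces the vertices of a cluster to move together most of the time. The rounded \emph{labels} therefore change far less often, in total, than there are sampled edges. We can then take a union bound over \emph{all possible histories} of the labels. It shows that almost all hidden edges behave like the sampled ones.

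\paragraph{Finding the exceptions.} A label may still change polynomially often, so we cannot scan the edges of a vertex at each change. However, the \emph{difference} of the labels along a typical edge changes significantly only $O(1)$ times per scale. We give a data structure that pays a constant per significant change. Over $O(\log n)$ scales, this costs $O(m\log n)$.

\paragraph{Dense graphs.} In a very dense graph we add a vertex for every small subset of a block of vertices. One edge to a subset then replaces $\Theta(\log n/\log(n^2/m))$ edges to its members. A deletion redirects this edge to a smaller subset. To keep the graph decremental, we regard all its possible future versions as present from the start. These versions form a family, and the current one is the leader.

\section{Tracking label differences}\label{sec:tracker}

Suppose that the $n$ vertices carry integer labels $\ell(v)$ and are partitioned into named clusters. Two vertices are \emph{together} if they are in the same cluster. Labels and clusters evolve in \emph{rounds}. In a round, each label changes by at most $1$, and clusters may split. In a split, all parts but one receive new names. An \emph{event} at $v$ is a change of its label or of its cluster name.

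A \emph{tracker} receives the events of each round and stores a collection of \emph{items}. An item is a pair $(u,v)$ of vertices that are together when it is inserted. Its \emph{value} is $\ell(u)-\ell(v)$. The user inserts and removes items between rounds, and the tracker may \emph{flag} items to the user at any time.

For an item $I$, let $\var(I)$ be the largest number of internally disjoint time intervals within its lifetime such that, for each interval, the values at its two ends differ by at least $6$ and the two vertices are still together at its end.

\begin{lemma}\label{lma:tracker}
Let $B=6\cdot3^r$. There is a randomized tracker with the following guarantees.
\begin{enumerate}
\item An item is flagged and removed in the round in which its vertices cease to be together.
\item The value of an item is always within $B$ of its value when it was last flagged or, before its first flag, when it was inserted.
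\end{enumerate}
Suppose that the rounds contain $L$ events and do not depend on the random bits of the tracker. Then the expected total time, which also bounds the expected number of flags, is
\[
O\Big(\lambda(n+L)+\mathbb E\sum_I\big(1+\var(I)\big)\Big).
\]
Insertions and removals may depend on all earlier random choices.
\end{lemma}

The proof is in appendix~\ref{sec:prooftracker}. The idea is to connect the two vertices of each item by a route of $r$ links, where each vertex owns only $O(\lambda)$ links, and to observe only the links. Every link is chosen at random from the items that use it. When it changes significantly, it is therefore likely that half of those items have changed too, and they pay for its replacement.

\section{Initializing the data structure}\label{sec:init}

Let $G=(V,E)$ be an $(n,m,r)$-packed graph. We use the parameters
\begin{gather*}
c=4B,\qquad a=\lceil\log^2n\rceil,\qquad \xi=\frac1{48\alpha},\qquad J_0=\lceil10\log n\rceil,\qquad J=2J_0,\\
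p=\lambda^{-12},\qquad \phi=\lambda^{-5},\qquad \sigma=\frac{\phi pm}{n}=\frac{m}{\lambda^{17}n}.
\end{gather*}
Note that $c$ is a constant and $1\le\sigma\le n$. The \emph{levels} are the integers $0,\dots,J$.

We run one instance of lemma~\ref{lma:box}. Its graph $W$ has the vertices $V$ and, for each level, $n$ further vertices called \emph{centers}. To keep $W$ connected, we include a fixed spanning star of \emph{anchor} edges of capacity $2^{-J_0}$, whose reports we ignore. The other edges of $W$ are the explicit edges and the monitors defined below. The \emph{slack} of an edge $e=(u,v)$ of $G$ is
\[
s(e)=2c\,w_e+y(u)-y(v).
\]

\paragraph{Explicit edges.} Each family is \emph{hidden} or \emph{explicit}, and so are its edges. Initially we sample each family independently with probability $p$ and make the sampled families explicit. An explicit family never becomes hidden again.

An explicit edge $e$ has a \emph{mark} $M_e$ and an undirected copy in $W$. To \emph{refresh} $e$, we read $s(e)$, set $M_e\gets\max\{M_e,s(e)\}$, and reinsert the copy with capacity
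\[
\kappa_e=\frac a{s(e)}\Big(\frac{M_e}{s(e)}\Big)^a.
\]
When $e$ becomes explicit, we set $M_e=s(e)$ and refresh it. We always keep
\[
g=-\sum_{e=(u,v)\text{ explicit}}\kappa_e(\mathbf 1_u-\mathbf 1_v).
\]
If $\bar s_e$ is the slack at the last refresh, then
\begin{equation}\label{eq:cap}
\kappa_e\ge a/\bar s_e\ge a/M_e.
\end{equation}

\paragraph{Clusters.} Each level has a partition of $V$ into clusters. At the levels $j\ge J_0$ it is always $\{V\}$. For $j<J_0$, let $Q_j$ be the undirected graph of the sampled edges $e$ that are not deleted, have $M_e\le8c\,2^j$, and have their ends together at level $j+1$. We add $\lceil pm/n\rceil$ self-loops at every vertex. The partition at level $j$ is maintained by lemma~\ref{lma:expander} on $Q_j$ with parameter $\phi$.

Marks never decrease. By downward induction on $j$, each $Q_j$ only loses edges, so the lemma applies. Because of the self-loops, for every cluster $Y$ at a level $j<J_0$ and every $S\subseteq Y$,
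\begin{equation}\label{eq:exp}
Q_j\text{ has at least }\sigma\min\{|S|,|Y\setminus S|\}\text{ edges between }S\text{ and }Y\setminus S.
\end{equation}
In particular, $Y$ is connected in $Q_j$ and lies within one cluster of level $j+1$. For an edge $e$, let $\lev(e)$ be the lowest level at which its ends are together. They are then together at all higher levels.

\paragraph{Labels.} A cluster $Y$ at level $j$ has its own center $z_Y$, which serves as its name, and an offset $o_Y$. Each $v\in Y$ is joined to $z_Y$ in $W$ by a \emph{monitor} edge of capacity $\sigma/2^j$. Put
\[
x_j(v)=\frac{y(v)-y(z_Y)}{2^j}+o_Y.
\]
We store an integer label $\ell_j(v)$. Whenever the monitor is inserted or reported, we \emph{read} it. That is, we compute $x_j(v)$, and if $|x_j(v)-\ell_j(v)|\ge3/4$, we set $\ell_j(v)$ to the integer nearest to $x_j(v)$.

When a cluster splits, a largest part keeps the center. Each other part moves its monitors to an unused center and takes the offset that leaves its values $x_j(v)$ unchanged. (Clusters are the components of $Q_j$ without its inter-cluster edges, so the smaller parts can be listed using~\cite{HLT01}.)

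At the start, all labels and offsets are $0$ and all partitions are $\{V\}$. We treat the initial decompositions as splits in round $0$.

Finally, for an edge $e=(u,v)$, we define the \emph{estimate}
\[
d_j(e)=2c\,w_e/2^j+\ell_j(u)-\ell_j(v).
\]
Unlike the slack, it can be evaluated in constant time.

\section{Handling deletions}\label{sec:delete}

The algorithm proceeds in rounds, shown in algorithm~\ref{alg:round}. Each round starts with one \emph{action}: the initialization (round $0$), an update, or a toggle. Events are defined at each level as in section~\ref{sec:tracker}. A vertex is \emph{restless} once it has had $\lambda^{21}$ events, counted over all levels.

At the end of a round, we \emph{expose} a hidden family, that is, make it explicit, if its leader $e$ satisfies one of these rules:
\begin{enumerate}
\item[(E1)] $d_{\lev(e)}(e)<c$, and in this round $e$ became the leader or $\lev(e)$ increased;
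\item[(E2)] $d_{\lev(e)}(e)<8$;
\item[(E3)] an end of $e$ is restless.
\end{enumerate}
The initial leaders become leaders in round $0$. We explain in section~\ref{sec:find} how to find the families that satisfy the rules.

\begin{algorithm}[h]
\caption{$\textsc{Round}(\mathit{action})$}\label{alg:round}
\If{the action is an update of an explicit family}{
remove the deleted edges from $W$ and adjust $g$\;}
\If{the action is a toggle}{
$\textsc{Toggle}(\xi/U)$\;
refresh the reported explicit edges and read the reported monitors\;}
\If{the action is not an update of a hidden family}{
\For{$j=J_0-1$ down to $0$}{
update $Q_j$, the clusters of level $j$, and their monitors\;}}
expose, in order of their indices, all hidden families that satisfy (E1), (E2) or (E3)\;
\end{algorithm}

After round $0$ and after each update round, we run toggle rounds for as long as $g\ne0$ and $\gamma\le-16\xi U$. When this condition fails, the algorithm is \emph{at rest}.

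A toggle changes the potential difference by $\xi/U$ on a set of edges of total capacity at most $U$. Writing $\Delta_e$ for the change along $e$, we have
\begin{equation}\label{eq:step}
\sum_{e\in E(W)}\kappa_e|\Delta_e|\le\xi.
\end{equation}
Hence the potential difference along an explicit edge or a monitor is always within $2\xi/\kappa_e$ of its value at the last refresh or reading.

\begin{lemma}\label{lma:labels}
A label changes by at most $1$ per round. After $T$ toggles there have been at most $T/\sigma+O(n\log^2n)$ events. For every edge $e$ and level $j\ge\lev(e)$,
\begin{equation}\label{eq:est}
\big|d_j(e)-s(e)/2^j\big|\le2.
\end{equation}
\end{lemma}
\begin{proof}
After a reading, $|x_j(v)-\ell_j(v)|<3/4$. Until the next reading, $x_j(v)$ moves by at most $2\xi/\sigma\le1/8$. So $|x_j(v)-\ell_j(v)|<1$ at all times. If $u$ and $v$ are together at level $j$, then $x_j(u)-x_j(v)=(y(u)-y(v))/2^j$, and \eqref{eq:est} follows.

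When a label changes, it changes by exactly $1$ and ends within $1/4$ of $x_j(v)$. Thus $x_j(v)$ travels at least $1/2$ before each change, and there is at most one change per round. By \eqref{eq:step}, one toggle moves all the values $x_j(v)$ by at most $\xi/\sigma$ in total. This gives at most $2\xi T/\sigma\le T/\sigma$ label changes.

A vertex changes its cluster name only when the size of its cluster at least halves. This happens at most $\log n$ times per vertex and level.
\end{proof}

The next lemma bounds the number of toggles and establishes the ratchet.

\begin{lemma}\label{lma:ratchet}
At all times, every edge of $G$ has $0<s(e)\le2^J$, and every explicit edge has $s(e)=(1\pm O(1/\log n))M_e$. If $h$ edges have been made explicit so far, then there have been at most $h\,n^{o(1)}$ toggles.
\end{lemma}
\begin{proof}
We argue by induction over time, up to the $n^4$-th toggle. We will see that this toggle is never reached.

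The set $X$ of a toggle has $g(X)<0$, so it is a non-empty proper subset of $V(W)$ and cuts an anchor. Hence $U\ge2^{-J_0}$, and all slacks are at most $2c\log n+n^42^{J_0}\le2^J$.

\emph{Positivity.} Only toggles change slacks. For an explicit edge, \eqref{eq:cap} gives
\begin{equation}\label{eq:near}
|s(e)-\bar s_e|\le2\xi/\kappa_e\le(2\xi/a)\,\bar s_e,
\end{equation}
so its slack stays positive. Let $e$ be a hidden leader before a toggle and let $j=\lev(e)$. Since (E2) did not apply, $s(e)\ge6\cdot2^j$ by \eqref{eq:est}. The ends of $e$ are joined by two monitors of level $j$, so by \eqref{eq:step} the toggle changes $s(e)$ by at most $2^j$. Thus $s(e)\ge5$ afterwards.

All leaders therefore have positive slack. By (P2), the slack of any edge is the sum of the slacks along a path of leaders, so it is at least the slack of its own leader. In particular, every edge has slack at least $5$ when it becomes explicit.

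\emph{Progress.} Consider
\[
\Phi=\sum_{e\text{ explicit}}\left[\Big(\frac{M_e}{s(e)}\Big)^a+a\ln\frac{2^J}{M_e}\right].
\]
Every term is non-negative, so deletions do not increase $\Phi$. A new explicit edge adds at most $1+aJ$. A refresh that raises $M_e$ to $s(e)$ changes $\Phi$ by $1-\exp(-t)-t\le0$, where $t=a\ln(s(e)/M_e)$.

During a toggle the marks are fixed. The derivative of the term of $e$ with respect to $s(e)$ is $-\kappa_e(\bar s_e/s(e))^{a+1}$. By \eqref{eq:near}, this is within $8\xi\kappa_e$ of $-\kappa_e$ along the whole step. By the definition of $g$ and by \eqref{eq:step}, the toggle changes $\Phi$ by at most
\[
\frac\xi U\,\gamma+8\xi\cdot\xi\le-8\xi^2.
\]
After $T$ toggles we thus have $0\le\Phi\le h(1+aJ)-8\xi^2T$. Since $h\le\lambda m\le n^3$, this gives $T\le h\,n^{o(1)}<n^4$ and $\Phi\le n^4$.

\emph{The ratchet.} From $(M_e/s(e))^a\le\Phi\le n^4$ we get $M_e/s(e)\le2^{4/\log n}$. From \eqref{eq:near} and $\bar s_e\le M_e$ we get $s(e)\le(1+2\xi/a)M_e$.
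\end{proof}

Let $\Gamma$ be the undirected graph on $V$ formed by the explicit edges with $M_e\le n^3$.

\begin{lemma}\label{lma:correct}
At rest, the connected components of $\Gamma$ are the SCCs of $G$.
\end{lemma}
\begin{proof}
By (P2), two strongly-connected vertices lie on a closed walk of leaders. Each leader $e$ on this walk lies on a simple cycle. The slacks on that cycle are positive and sum to at most $2cn\log n\le n^2$, so $s(e)\le n^2$. If $e$ is explicit, it belongs to $\Gamma$ by lemma~\ref{lma:ratchet}. Otherwise, let $j=\lev(e)$. Since (E2) did not apply, $6\cdot2^j\le s(e)\le n^2$, and hence $j<J_0$. The ends of $e$ are then connected in $Q_j$, whose edges have marks at most $8c\,2^j\le n^3$. So every SCC lies within a component of $\Gamma$.

For the converse, suppose that an edge $e=(u,v)$ of $\Gamma$ is on no cycle of $G$. Let $X\subseteq V$ be the set of vertices that reach $u$. No edge enters $X$, and $e$ leaves $X$. Let $F$ be the total capacity of the explicit edges leaving $X$. Then $g(X)=-F$, and $F\ge\kappa_e\ge n^{-3}$ by \eqref{eq:cap}.

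Extend $X$ to a set $X'$ by adding the center of every cluster that has more than half of its vertices in $X$. Then $g(X')=-F$, and exactly $\min\{|Y\cap X|,|Y\setminus X|\}$ monitors of a cluster $Y$ cross the cut. By \eqref{eq:exp} and \eqref{eq:cap}, the crossing monitors of the levels below $J_0$ have total capacity at most
\[
\sum_{\substack{f\text{ explicit}\\ f\text{ leaves }X}}\ \sum_{j:\,f\in Q_j}2^{-j}
\le\sum_{\substack{f\text{ explicit}\\ f\text{ leaves }X}}\frac{16c}{M_f}\le F.
\]
The other monitors and the anchors have total capacity at most $(2\sigma n+(J+2)n)2^{-J_0}\le n^{-3}\le F$. Hence $\kappa(\partial X')\le3F$. Lemma~\ref{lma:box} now gives $\gamma/U\le-1/(3\alpha)=-16\xi$, so the algorithm is not at rest.
\end{proof}

To store the SCC names, we keep $\Gamma$ in the structure of~\cite{HLT01} and update it whenever the algorithm comes to rest. We apply the net insertions first. After initialization they never merge components, because each new SCC lies within an old one. We then apply the net deletions and rename the smaller part at every split. In total, $O(n\log n)$ names change.

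\section{Bounding the number of explicit edges}\label{sec:few}

Fix the update sequence. We distinguish two ways in which an edge can misbehave. Both refer to the state at the ends of rounds in which the edge is still present.
\begin{itemize}
\item An edge $e$ is \emph{thin} if $d_{\lev(e)}(e)<c$ in some round.
\item An edge $e$ is \emph{erratic} if there are a level $j$ and rounds $t<t'$ such that the ends of $e$ are together at level $j$ in round $t'$, the estimate $d_j(e)$ is at most $10c$ in round $t$, and it is smaller by at least $6$ in round $t'$.
\end{itemize}
A family is thin or erratic if one of its edges is. Every family exposed by (E1) or (E2) is thin.

\begin{lemma}\label{lma:sample}
No sampled family is erratic. If at most $2pm$ families are sampled, then at most $pm/\lambda^3$ of them are thin.
\end{lemma}
\begin{proof}
A sampled edge $e$ is explicit until it is deleted, and its mark never decreases. Suppose its ends are together at level $j$ in rounds $t<t'$, and $d_j(e)\le10c$ in round $t$. Then $s(e)\le(10c+2)2^j$ in round $t$. By lemma~\ref{lma:ratchet}, it later loses at most an $O(1/\log n)$ fraction of this slack, which is at most $2^j$. By \eqref{eq:est}, $d_j(e)$ falls by at most $5$. So $e$ is not erratic.

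Now suppose that $d_j(e)<c$ for $j=\lev(e)$. Then $s(e)<(c+2)2^j$. Since $M_e\ge2c$, lemma~\ref{lma:ratchet} rules out $j=0$. It also gives $M_e\le4c\,2^j=8c\,2^{j-1}$. As $j\le J_0$, the edge $e$ belongs to $Q_{j-1}$, where it joins two different clusters. Each graph $Q_{j-1}$ starts with $O(pm\lambda)$ edges. By lemma~\ref{lma:expander}, the number of such edges over all levels is at most $\phi\,pm\lambda\,n^{o(1)}\le pm/\lambda^3$.
\end{proof}

We now transfer these bounds from the sample to all families.

\begin{lemma}\label{lma:few}
With probability at least $1-\exp(-n)$ over the sample, the whole execution has at most $m/\lambda^2$ explicit families, at most $\lambda^{31}n$ erratic families, and at most $L=2\lambda^{17}n$ events. Moreover, at most $2pm$ families are sampled.
\end{lemma}
\begin{proof}
The \emph{history} of an execution up to some round is its list of events. For each event we record the round, the number of updates so far, the level, the vertex, and the new label or cluster name. By lemma~\ref{lma:ratchet} there are $n^{O(1)}$ rounds, so a record takes $O(\log n)$ bits. Over all samples, there are therefore at most $2^{O(L\log n)}\le\exp(\lambda^{18}n)$ histories with at most $L$ events.

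A history determines which families are thin and which are erratic up to that round. Indeed, it determines all labels and partitions. Since the update sequence is fixed, it also determines the edges present in round $0$ and in each round with an event. A round without events repeats the previous labels and partitions and has no additional edges, so it can be ignored.

Call a set $\mathcal B$ of families \emph{missed} if $|\mathcal B|\ge\lambda^{31}n$ and fewer than $p|\mathcal B|/2$ of its members are sampled. By the Chernoff bound, a fixed set is missed with probability at most $\exp(-\lambda^{19}n/8)$. Also, more than $2pm$ families are sampled with probability at most $\exp(-pm/3)$. By a union bound, with probability at least $1-\exp(-n)$, at most $2pm$ families are sampled and no history with at most $L$ events has a missed set of thin families or of erratic families. Fix such a sample.

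We use induction over the rounds. Suppose that at most $m/\lambda^2$ families were made explicit before the exposures of the current round. They have at most $m/\lambda$ edges. By lemma~\ref{lma:ratchet}, there have been at most $m$ toggles, including any in this round. By lemma~\ref{lma:labels}, there have been at most $m/\sigma+O(n\log^2n)\le L$ events. Exposures create no events, so this also holds at the end of the round.

Neither of the two sets determined by the current history is missed. By lemma~\ref{lma:sample}, there are thus at most $\lambda^{31}n$ erratic families, and at most $\max\{\lambda^{31}n,\,2m/\lambda^3\}=2m/\lambda^3$ thin families. At most $L/\lambda^{21}=2n/\lambda^4$ vertices are restless, so by (P1), rule (E3) has exposed at most $2m/\lambda^3$ families. The number of explicit families after the round is therefore at most $2pm+4m/\lambda^3\le m/\lambda^2$.
\end{proof}

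\section{Finding the families to expose}\label{sec:find}

It remains to implement the last line of algorithm~\ref{alg:round}. We will expose \emph{exactly} the families prescribed by (E1)--(E3). The labels and partitions are then functions of the sample and the update sequence alone. In particular, they are independent of the random bits used in this section, as lemma~\ref{lma:tracker} requires.

For (E3), each vertex keeps its number of events and a list of the incident hidden leaders. We expose the families on the list when the vertex becomes restless, and we test every new leader.

For (E1) and (E2), we run one tracker per level. A few hidden families are \emph{watched}. For a watched family, we store $\lev(e)$ for its leader $e$. We test the rules directly, in $O(\log n)$ time, in every round in which the leader changes or one of its ends has an event. A watched family stays watched until it is exposed or empty.

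The leader of every other hidden family is an item in exactly one tracker. Algorithm~\ref{alg:place} chooses the tracker.

\begin{algorithm}[h]
\caption{$\textsc{Place}(e,j)$}\label{alg:place}
\While{the ends of $e$ are not together at level $j$, or $d_j(e)\ge6c$}{$j\gets j+1$\;}
\While{$j\ge1$, the ends of $e$ are together at level $j-1$, and $d_j(e)<2c$}{$j\gets j-1$\;}
\eIf{$d_j(e)<c$}{select the family of $e$ for exposure\;}{insert $e$ into tracker $j$ and store $d^0=d_j(e)$\;}
\end{algorithm}

In round $0$ we call $\textsc{Place}(e,0)$ for every hidden leader. When a leader in tracker $j$ is deleted, we remove it and call $\textsc{Place}(e',j)$ for the new leader $e'$, if there is one. When tracker $j$ flags $e$, we apply the first of the following cases that holds, if any.
\begin{enumerate}
\item The ends of $e$ are no longer together at level $j$, or $d_j(e)\ge8c$. Then $e$ leaves the tracker and we call $\textsc{Place}(e,j)$.
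\item $d_j(e)\le d^0-6$. Then $e$ leaves the tracker and its family becomes watched.
\end{enumerate}
A leader also leaves its tracker when its family is exposed.

We need three simple facts. For levels $\lev(e)\le i<j$, \eqref{eq:est} gives
\begin{align}
d_j(e)\ge3c/2\ &\Longrightarrow\ d_i(e)\ge3c/2-4\ge c,\label{eq:down}\\
d_j(e)<2c\ &\Longrightarrow\ d_{j-1}(e)\le2d_j(e)+6<6c.\label{eq:adj}
\end{align}
The first loop of $\textsc{Place}$ stops by level $J$, since $d_J(e)\le3$ by lemma~\ref{lma:ratchet}. By \eqref{eq:adj}, the final level $j$ satisfies
\begin{equation}\label{eq:placed}
j\ge\lev(e),\qquad d_j(e)<6c,\qquad\text{and}\qquad \big(j=\lev(e)\ \text{ or }\ d_j(e)\ge2c\big).
\end{equation}

\begin{lemma}\label{lma:exact}
In each round, this procedure selects exactly the hidden families that satisfy (E1), (E2) or (E3). Every watched family is erratic.
\end{lemma}
\begin{proof}
Rule (E3) and the watched families are tested directly. Consider (E1) and (E2) for an unwatched family with leader $e$.

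Suppose first that $e$ became the leader in this round, or that its ends were separated at the level of its tracker. In the latter case $\lev(e)$ increased and $e$ was flagged. In both cases, (E1) or (E2) holds if and only if $d_{\lev(e)}(e)<c$, and $\textsc{Place}$ is called. By \eqref{eq:placed} and \eqref{eq:down}, its test $d_j(e)<c$ is equivalent to $d_{\lev(e)}(e)<c$.

Otherwise, $e$ is in some tracker $j$ and its ends are still together at level $j$. At its insertion, and at every flag that left it in the tracker, we had $d^0-6<d_j(e)<8c$. Since $d^0\ge c=4B$, lemma~\ref{lma:tracker} gives
\begin{equation}\label{eq:range}
c/2\le d^0-c/2\le d_j(e)\le9c.
\end{equation}
If $d^0\ge2c$, then $d_{\lev(e)}(e)\ge c$ by \eqref{eq:range} and \eqref{eq:down}. If $d^0<2c$, then $j=\lev(e)$ held at insertion. It still holds, so $\lev(e)$ has not increased, and $d_{\lev(e)}(e)\ge c/2\ge8$. Either way, neither (E1) nor (E2) applies.

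The procedure agrees with this. It calls $\textsc{Place}$ only if $d_j(e)\ge8c$, and by \eqref{eq:adj} that call ends at a level where the estimate is at least $2c$.

Finally, a family becomes watched only when $d_j(e)$ has fallen by at least $6$ from $d^0<6c$ while the ends of $e$ are together. So it is erratic.
\end{proof}

\begin{lemma}\label{lma:findtime}
For a sample that satisfies the conclusions of lemma~\ref{lma:few}, finding the families to expose takes expected total time $O(m\log n)$.
\end{lemma}
\begin{proof}
We first bound the calls to $\textsc{Place}$ for one family. By \eqref{eq:adj}, a call that moves up never moves down. A call caused by a flag moves up at least once.

Consider a call $\textsc{Place}(e',j)$ caused by a change of leader. By (P2), the slack of $e'$ is at least that of the old leader. By \eqref{eq:range} and \eqref{eq:est}, this is at least $(c/2-2)2^j$. If the call reaches level $j-3$, it finds $d_{j-3}(e')\ge4c-18\ge2c$ and stops. So it moves down at most three times.

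By (P3), a family thus moves down at most $3\log n$ times, and hence up at most $J+3\log n$ times. All calls together take $O(m\log n)$ time and create $O(m\log n)$ items.

Next, let $I$ be an item of a family that is not erratic. By \eqref{eq:range}, its estimate stays in $[c/2,9c]$ while its ends are together, so during that time it never falls by more than $5$. Each interval counted by $\var(I)$ therefore raises it by at least $6$, and it loses at most $5$ before the next interval. Hence $\var(I)\le9c=O(1)$.

There are at most $\lambda^{31}n$ erratic families, each with $O(\log n)$ leaders. By (E3), a hidden leader sees an event at one of its ends in only $O(\lambda^{21})$ rounds. Each interval counted by $\var$ contains such a round. So the sum of $\var(I)$ over the items of erratic families, and the time spent on watched families, are both $O(\lambda^{52}n\log^2n)=O(m)$.

By lemma~\ref{lma:exact}, the rounds do not depend on the random bits of the trackers. Lemma~\ref{lma:tracker} bounds the expected time of all trackers by $O(\lambda(nJ+L)+m\log n)=O(m\log n)$. Apart from the work already counted, a flag takes constant time. The lists for (E3) take constant time per event and per leader.
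\end{proof}

\section{Putting it all together}\label{sec:together}

\begin{proof}[Proof of theorem~\ref{thm:packed}]
By lemmas~\ref{lma:ratchet}, \ref{lma:correct} and~\ref{lma:exact}, the stored names are correct for every sample, and the expected time is polynomial for every sample. The samples excluded by lemma~\ref{lma:few} thus contribute $o(1)$ to the expected time. Fix any other sample.

At most $m/\lambda$ edges become explicit, and there are at most $L\le m/\lambda$ events. There are $(m/\lambda)n^{o(1)}$ toggles and reports. So the data structure of lemma~\ref{lma:box}, the listing of explicit families, and the maintenance of $\Gamma$ take $(m/\lambda)n^{o(1)}=O(m)$ time.

The expander decompositions take $pm\lambda\,n^{o(1)}/\phi^2=(m/\lambda)n^{o(1)}$ time. To find the edges that leave the graphs $Q_j$, we check a sampled edge when it is refreshed or deleted, and when one of its ends changes a cluster name. This fits within the same bound.

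An update of a hidden family causes only constant work beyond its exposures and the work of section~\ref{sec:find}. Lemma~\ref{lma:findtime} bounds the latter by $O(m\log n)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The answers to queries depend only on the current graph. After fixing the adversary's own random choices, we may therefore assume that the deletion sequence is fixed. We locate edges with a static hash table.

For SSR, we add an edge from every other vertex to the source, unless it is already present, and ignore deletions of edges into the source. The reachable vertices then form the SCC of the source. This adds fewer than $n$ edges, so it suffices to treat SCCs. Assume $\epsilon\le1$ and let $\delta=1/1000$.

\emph{Case 1: $m<n^{2-\delta/2}$.} Let $\bar m=\max\{m,\lceil n^{1+\epsilon/2}\rceil\}$ and $D=\lceil\bar m/n\rceil$. Replace each vertex $v$ of degree more than $D$ by a directed cycle of $\lceil\deg(v)/D\rceil$ copies, each taking at most $D$ of its edges. The cycle edges are never deleted, so strong connectivity is preserved.

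After adding isolated vertices, the graph has $n'=3n$ vertices, at most $m'=2\bar m$ edges, and maximum degree at most $D+2$. Make every edge its own family, with length $1$. For $r=\lceil122/\epsilon\rceil$ we have $\lambda^{60}=o(n^{\epsilon/2})$, so this is an $(n',m',r)$-packed graph. Theorem~\ref{thm:packed} gives time $O(\bar m\log n)=O(m\log n+n^{1+\epsilon})$. In this case $\log n=O(\log(n^2/m))$, as required.

\emph{Case 2: $m\ge n^{2-\delta/2}$.} Put
\[
\Delta=n^2/m,\qquad q=\left\lfloor\frac{\delta\log n}{\log(6\Delta)}\right\rfloor\ge1,\qquad b=q\lceil\Delta\rceil.
\]
Divide $V$ into $\lceil n/b\rceil$ blocks of size at most $b$. Create a vertex for every non-empty subset $S$ of a block with $|S|\le q$, identifying $\{v\}$ with $v$. A block has at most $(3b/q)^q\le(6\Delta)^q\le n^\delta$ such subsets. After adding isolated vertices, there are $n'=\lceil n^{1+\delta}\rceil$ vertices. For $|S|\ge2$ and $v\in S$, add a permanent edge $(S,S\setminus\{v\})$ of length $1$ as its own family.

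For each $u\in V$ and each block, divide the out-neighbors of $u$ in the block into as few sets of size at most $q$ as possible. Each resulting set $S_0$ defines one family. If $S\subseteq S_0$ is the set of those $v$ for which $(u,v)$ is still present, then the family consists of the edges
\[
(u,S')\quad\text{of length }1+|S_0\setminus S'|,\qquad\emptyset\ne S'\subseteq S,
\]
and its leader is $(u,S)$. From a vertex $S'$, the first vertices of $V$ that can be reached are exactly its elements. So reachability among the vertices of $V$ is the same as in $G$.

Deleting $(u,v)$ from $G$ is an update of one family, and a family has at most $q$ updates. This is (P3). The leader $(u,S)$, followed by $|S\setminus S'|$ permanent edges, is a path from $u$ to $S'$ of length $1+|S_0\setminus S'|$. This is (P2). The number of families is at most
\[
m/q+n\lceil n/b\rceil+qn'\le m':=\lceil3m/q\rceil,
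\]
and $n^{2-\delta}\le m'\le(n')^2$.

Take $r=100$, so that $\lambda=\lceil(n')^{1/100}\rceil$. Then $\lambda^{60}n'\le m'$, and a family has at most $2^q\le n^\delta\le\lambda$ edges. A vertex is the tail of at most $n$ non-permanent families. It is a head in at most one such family for each $u$, and it has at most $b+q\le n$ permanent edges. So it meets at most $3n\le\lambda m'/n'$ families. This is (P1), and the graph is $(n',m',r)$-packed.

In $o(m)$ time we tabulate $S\cup\{v\}$ and $S\setminus\{v\}$ for each subset vertex $S$ and each $v$ in its block. With these tables and a radix sort of $E$, we find the initial leaders in $O(m)$ time and each new leader in constant time. A family can be listed in $O(q2^q)$ time. By theorem~\ref{thm:packed}, the expected total time is
\[
O(m+m'\log n')=O\Big(m+\frac{m\log n}{q}\Big)=O\big(m\log(n^2/m)\big).\qedhere
\]
\end{proof}

\section{Conclusion}

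Decremental SCCs and SSR can be maintained in expected total time $O(m\log(n^2/m))$ on all polynomially dense graphs, which is optimal for $m=\Theta(n^2)$. We leave three questions open.
\begin{itemize}
\item Is $O(m)$ time possible for all $m\ge n^{1+\epsilon}$? Our remaining logarithm is the number of scales through which a slack passes.
\item Can the additive term be reduced to $n\polylog n$, or even to $n\log n$? Our two black boxes and the tracker each prevent this.
\item Can the same bound be achieved deterministically? We use randomness both in the sample and in the trackers.
\end{itemize}

\begin{thebibliography}{HKPW23}\small

\bibitem[AKL+23]{AKL23} A.~Aamand, A.~Karczmarz, J.~\L\k{a}cki, N.~Parotsidis, P.~M.~R.~Rasmussen and M.~Thorup. Optimal decremental connectivity in non-sparse graphs. ICALP 2023. arXiv:2111.09376.

\bibitem[ADKF70]{ADKF70} V.~Arlazarov, E.~Dinic, M.~Kronrod and I.~Farad\v{z}ev. On economical construction of the transitive closure of a directed graph. \emph{Dokl. Akad. Nauk SSSR} 194, 1970.

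\bibitem[BPS20]{BPS20} A.~Bernstein, M.~Probst Gutenberg and T.~Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. FOCS 2020.

\bibitem[BPW19]{BPW19} A.~Bernstein, M.~Probst and C.~Wulff-Nilsen. Decremental strongly-connected components and single-source reachability in near-linear time. STOC 2019. arXiv:1901.03615.

\bibitem[BCK+24]{BCK24} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, S.~Meierhans, M.~Probst Gutenberg and S.~Sachdeva. Almost-linear time algorithms for decremental graphs: min-cost flow and more via duality. FOCS 2024. arXiv:2407.10830.

\bibitem[BLN+20]{BLN20} J.~van den Brand, Y.~T.~Lee, D.~Nanongkai, R.~Peng, T.~Saranurak, A.~Sidford, Z.~Song and D.~Wang. Bipartite matching in nearly-linear time on moderately dense graphs. FOCS 2020.

\bibitem[CHI+16]{CHILP16} S.~Chechik, T.~D.~Hansen, G.~F.~Italiano, J.~\L\k{a}cki and N.~Parotsidis. Decremental single-source reachability and strongly connected components in $\tilde O(m\sqrt n)$ total update time. FOCS 2016.

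\bibitem[ES81]{ES81} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM} 28(1), 1981.

\bibitem[FM95]{FM95} T.~Feder and R.~Motwani. Clique partitions, graph compression and speeding-up algorithms. \emph{J. Comput. Syst. Sci.} 51(2), 1995.

\bibitem[HKN15]{HKN15} M.~Henzinger, S.~Krinninger and D.~Nanongkai. Improved algorithms for decremental single-source reachability on directed graphs. ICALP 2015.

\bibitem[HLT01]{HLT01} J.~Holm, K.~de Lichtenberg and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM} 48(4), 2001.

\bibitem[HKPW23]{HKPW23} Y.~Hua, R.~Kyng, M.~Probst Gutenberg and Z.~Wu. Maintaining expander decompositions via sparse cuts. SODA 2023. arXiv:2204.02519.

\bibitem[\L\k{a}c13]{Lac13} J.~\L\k{a}cki. Improved deterministic algorithms for decremental reachability and strongly connected components. \emph{ACM Trans. Algorithms} 9(3), 2013.

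\bibitem[Li26]{Li26} J.~Li. Balancing weights, directed sparsification, and augmenting paths. arXiv:2604.14633, 2026.

\bibitem[LW26]{LW26} J.~Li and A.~Wice. Maximum flow without the outer IPM. arXiv:2608.17384, 2026.

\bibitem[PRR97]{PRR97} C.~G.~Plaxton, R.~Rajaraman and A.~W.~Richa. Accessing nearby copies of replicated objects in a distributed environment. SPAA 1997.

\bibitem[RZ08]{RZ08} L.~Roditty and U.~Zwick. Improved dynamic reachability algorithms for directed graphs. \emph{SIAM J. Comput.} 37(5), 2008.

\bibitem[Tar72]{Tar72} R.~E.~Tarjan. Depth-first search and linear graph algorithms. \emph{SIAM J. Comput.} 1(2), 1972.

\bibitem[Tar83]{Tar83} R.~E.~Tarjan. An improved algorithm for hierarchical clustering using strong components. \emph{Inform. Process. Lett.} 17(1), 1983.

\bibitem[Tho99]{Tho99} M.~Thorup. Decremental dynamic connectivity. \emph{J. Algorithms} 33(2), 1999.

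\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lma:tracker}}\label{sec:prooftracker}

\paragraph{Routes.} Write each vertex $v$ as a string $v_1\cdots v_r$ of digits in base $\lambda$. We call $v$ the \emph{head} of the item $(u,v)$. A \emph{bucket} is indexed by a triple $(i,x,\beta)$, consisting of a \emph{depth} $i\in\{1,\dots,r\}$, an \emph{owner} $x\in V$ and a digit $\beta$. Every non-empty bucket has a \emph{pivot}. This is the head of an item that was in the bucket when the pivot was chosen. The pivot is kept even if that item leaves.

An item $(u,v)$ is routed as follows. Put $x_0=u$. For $i=1,\dots,r$, the item enters the bucket $(i,x_{i-1},v_i)$, and $x_i$ is the pivot of this bucket. If the bucket was empty, $v$ becomes its pivot. By induction on $i$, the vertices $x_i$ and $v$ agree in their first $i$ digits. Hence $x_r=v$.

\paragraph{Phases.} Each choice of a pivot starts a \emph{phase} of the bucket, which lasts until the bucket is rebuilt or becomes empty. The \emph{size} of a phase is the number of items in the bucket at its start. Let $\tau_i=6\cdot3^{i-1}$, so that
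\begin{equation}\label{eq:tau}
2(\tau_1+\dots+\tau_{i-1})=\tau_i-6.
\end{equation}
During a phase of the bucket $(i,x,\beta)$, a vertex $v$ has \emph{drifted} if it is not together with $x$, or if $\ell(x)-\ell(v)$ differs by at least $\tau_i$ from its value at the start of the phase. The bucket is \emph{broken} if its pivot has drifted. It is \emph{due} if it is broken, or if the number of entries and exits during the phase has reached a quarter of the size of the phase.

After each round and each user operation, while some bucket is due, we \emph{rebuild} a due bucket of smallest depth:
\begin{enumerate}
\item Flag all its items. Remove from the tracker those whose vertices are not together.
\item Take the remaining items out of all their deeper buckets.
\item If any items remain, choose one uniformly at random and make its head the pivot. Route all of them onward from the new pivot.
\end{enumerate}

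\paragraph{The guarantees.} If the vertices of an item are not together, then two consecutive vertices of its route are not together. The item is thus in a broken bucket until some rebuild flags and removes it. This proves the first guarantee.

While an item is not flagged, its buckets and their phases stay the same. None of them is broken when the rebuilding stops. The value of the item is $\sum_i(\ell(x_{i-1})-\ell(x_i))$, so between two such moments it changes by at most $2\sum_{i\le r}\tau_i=B-6$. One further round changes it by at most $2$. This proves the second guarantee.

\paragraph{Finding broken buckets.} Consider a bucket of depth $i$ with owner $x$ and pivot $\pi$, and let $\rho$ be the value of $\ell(x)-\ell(\pi)$ at the start of its phase. We test the bucket when the phase starts. While it is not broken, we file it at $\pi$ under the key $(i,\ell(x)-\rho)$. The second coordinate is within $\tau_i$ of $\ell(\pi)$, so a constant-size circular array of lists at $\pi$ suffices.

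In a round, we first test and refile the at most $r\lambda$ buckets owned by each vertex that has an event. Any other bucket can break only through an event at its pivot $\pi$.

If $\pi$ has a new cluster name, we scan all buckets filed at $\pi$. Each of them either breaks or has an owner with an event. If only the label of $\pi$ changed, the newly broken buckets are exactly those under the keys $(i,\ell(\pi)\pm\tau_i)$. Including the initialization of the buckets, this takes $O(\lambda(n+L))$ time, plus constant time per phase.

\paragraph{The cost of rebuilding.} We may assume that the user finally removes all items, so that every phase ends. Let $Z=\sum_I(1+\var(I))$. Let $A_i$ be the number of entries into buckets of depth $i$, and let $P_i$ be the total size of the phases of depth $i$ that are started by rebuilds. Then
\[
A_1\le Z,\qquad A_{i+1}\le A_i+P_i.
\]
Each item in a rebuilt bucket is either removed or counted in the new phase. So the remaining running time is $O(Z+\sum_i(A_i+P_i))$. We claim that
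\begin{equation}\label{eq:phases}
\mathbb E\,P_i\le16\,\mathbb E\,A_i+8\,\mathbb E\,Z.
\end{equation}
As $r$ is constant, induction on $i$ then bounds the expectation of the remaining time by $O(\mathbb E\,Z)$, which proves the lemma.

Consider a phase of size $k$ that is started by a rebuild in round $t_0$. The \emph{drift time} of each of its $k$ initial items is the first round in which the head of the item has drifted, or $\infty$ if there is none. Here drift is measured from round $t_0$, whether or not the phase is still running. Since the rounds are fixed, the drift times do not depend on the choice of the pivot.

Call the phase \emph{lucky} if at least $k/2$ of these drift times are no later than that of the chosen item. Conditioned on everything before the choice, the phase is lucky with probability at least $1/2$. So $\mathbb E\,P_i$ is at most twice the expected total size of the lucky phases of depth $i$.

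The phases with at least $k/4$ entries and exits have total size at most $8A_i$. Any other lucky phase ends with a rebuild in the round $t_1$ in which its pivot drifts. At least $k/4$ of its initial items stay in the bucket throughout the phase and have drift time at most $t_1$.

Let $(u,v)$ be such an item, let $t\le t_1$ be its drift time, and let $x$ be the owner of the bucket. No shallower bucket on its route was rebuilt during the phase, since that would have caused an exit. As we rebuild in order of depth, none of these buckets was broken in any round from $t_0$ to $t_1$. Hence $u$ and $x$ are together in round $t$. By \eqref{eq:tau}, $\ell(u)-\ell(x)$ changes by at most $\tau_i-6$ from round $t_0$ to round $t$.

Since $v$ has drifted in round $t$, there are two possibilities. If $u$ and $v$ are not together, the item is removed when this phase ends. Otherwise, its value changes by at least $6$ over the interval $[t_0,t]$.

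For one item, the intervals arising from different phases of depth $i$ are internally disjoint. So an item $I$ is counted at most $1+\var(I)$ times, and these phases have total size at most $4Z$. This proves \eqref{eq:phases}. \qed

\end{document}
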